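# The Capacity Region of Correlated MIMO Broadcast Channels and Two-Receiver Networks in the Large Antenna Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity region of the two-user fast fading MIMO broadcast channel is determined to first order in the number of antennas, when the receivers know their channels and the transmitter knows only their statistics. Each channel is a sum of Kronecker terms. The receive correlations are arbitrary, and the transmit correlations share an eigenbasis, as is asymptotically the case for uniform linear arrays. The region is described by four inequalities between deterministic equivalents. It is attained by Gaussian rate splitting with at most one private stream per eigenvector. Neither degradedness nor high SNR is assumed. The result follows from a capacity theorem for any number of transmitters, each having a private message for each of two receivers and a common message. This setting also contains the X channel.

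**Index Terms.** Broadcast channel, capacity region, deterministic equivalent, massive MIMO, rate splitting, statistical channel knowledge.

## I. Introduction

A transmitter with many antennas can rarely track a fast fading channel, but it can learn its correlation matrices. For the uplink, the resulting capacity region is expressed through averaged log-determinants. Couillet, Debbah and Silverstein [1] replaced these by deterministic equivalents under Kronecker fading, and richer models were treated in [2], [3]. On the downlink, the same tools evaluate particular precoders but do not give the capacity, because no formula for it is known. This gap was already listed as an open problem in [4].

When the channel is fixed and known to the transmitter, the broadcast capacity region is known [5], also with a common message [6]. When only the receivers know the fading, even the scalar two-user case is open in general. Tse and Yates [7] solve it within a constant gap, and Abbe and Zheng [8] show that Gaussian inputs can be strictly suboptimal. For several antennas and isotropic fading, the degrees of freedom of broadcast and interference channels are found in [9]–[11]. Schemes exploiting different transmit correlations are developed in [12], [13]. The converse bounds of these works do not identify the capacity per antenna at a given SNR.

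In this article, we identify it for two receivers whose transmit correlation matrices commute. The optimal scheme is the special case of Marton's scheme [14] with independent Gaussian streams. Dirty paper coding, structured codes and correlation of the input across time therefore gain only $o(n)$ nats with $n$ antennas. The closest exact result is El Gamal's theorem on products of reversely degraded broadcast channels [15]. Our channel is not such a product, since the fading mixes all beams.

The converse must control the mutual information of an arbitrary codebook of arbitrary length. We show that each receiver behaves like a bank of scalar Gaussian channels, whose gains depend on the code and on time. Formulas of this kind were predicted by the replica method [16], [17]. They were proved for i.i.d. inputs in [18]–[20] and for some structured matrices in [21]. Our version uses the interpolation of [19], [20] and the idea of differentiating at a contact point, taken from the Hamilton–Jacobi approach of [22]. The scalar channels are then handled by the single crossing property of the MMSE [23] and by channel enhancement [5], [24].

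Section II gives the model and summarises the results. Section III introduces the tools, whose proofs are in the appendices. Section IV proves the capacity theorem, Section V applies it to linear arrays, and Section VI concludes.

*Notation:* Logarithms are natural. Inequalities, products, quotients, maxima $\vee$ and minima $\wedge$ of real vectors are entrywise, and $|q|=\sum_i|q_i|$. The symbols $\|\cdot\|$ and $\|\cdot\|_F$ denote the spectral (or Euclidean) and Frobenius norms. For $j\in\{1,2\}$, $\bar j=3-j$. All mutual informations are conditioned on the fading. The constant $C$ may change from line to line.

## II. Scope and Summary of Main Results

### A. General model

There are $K$ transmitters with $n_1,\dots,n_K$ antennas and two receivers with $N_1,N_2$ antennas. All these numbers are at most $n$. At time $t=1,\dots,m$, receiver $j$ observes

$$
\mathbf y_j(t)=\sum_{k=1}^K\mathbf H_{jk}(t)\mathbf x_k(t)+\boldsymbol\xi_j(t),\qquad
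\mathbf H_{jk}(t)=\sum_{l=1}^L\mathbf R_{jkl}^{1/2}\mathbf X_{jkl}(t)\mathbf T_{jkl}^{1/2}.
$$

The noise is standard complex Gaussian. The $N_j\times n_k$ matrices $\mathbf X_{jkl}(t)$ have i.i.d. $\mathcal{CN}(0,1/n)$ entries and are independent over all indices. The Kronecker model of [1] is the case $L=1$. The deterministic nonnegative definite matrices $\mathbf R_{jkl},\mathbf T_{jkl}$ absorb the path gains and satisfy:

1. $\operatorname{tr}\mathbf R_{jkl}\le\rho n$ and $\operatorname{tr}\mathbf T_{jkl}\le\rho n$;
2. for each $k$, the $2L$ matrices $\mathbf T_{jkl}$ commute.

No bound on spectral norms is imposed. For $L=1$, condition 2 holds in particular if one of the two links of each transmitter has uncorrelated transmit antennas.

Transmitter $k$ has independent uniform messages $W_{k0},W_{k1},W_{k2}$, of rates $R_{k0},R_{k1},R_{k2}$. Its codewords satisfy $\sum_t\|\mathbf x_k(t)\|^2\le mn$. Receiver $j$ knows its fading matrices and must decode $U_{kj}=(W_{k0},W_{kj})$ for all $k$. The transmitters know only the statistics. The capacity region $\mathcal C$ is the closure of the set of rates achievable with vanishing average error probability as $m\to\infty$, *with the numbers of antennas fixed*.

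After a change of basis, all $\mathbf T_{jkl}$ are diagonal. We call the input coordinates *beams*, index the beams of all transmitters by $i$, and write $\mathbf H_j=[\mathbf H_{j1},\dots,\mathbf H_{jK}]$. The columns of $\mathbf H_j$ are independent. For a beam $i$ of transmitter $k$, the column has covariance

$$
\boldsymbol\Theta_{ji}=\frac1n\sum_l[\mathbf T_{jkl}]_{ii}\,\mathbf R_{jkl}.
$$

For a vector $q\ge0$ of beam powers, define

$$
\mathcal V_j(q)=\min_{\theta>0}\Big\{\log\det\Big(\mathbf I+\sum_iq_i\theta_i\boldsymbol\Theta_{ji}\Big)+\sum_i(\theta_i-1-\log\theta_i)\Big\}.\tag{1}
$$

This is a variational form of the deterministic equivalent of $\mathrm E\log\det(\mathbf I+\mathbf H_j\operatorname{diag}(q)\mathbf H_j^{\sf H})$. For $L=1$ it is the expression of [1], up to normalisation.

A *policy* is a finitely valued random triple $(q_0,q_1,q_2)$ of power vectors such that $q_1q_2=0$ and the mean total power of each transmitter is at most $n$. Here $q_0$ is the power of a stream decoded by both receivers, and $q_j$ is that of a stream private to receiver $j$. The randomness represents time sharing.

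### B. Main results

The main result, Theorem 3, gives $\mathcal C$ up to $o(n)$ for every $K$. For the broadcast channel, $K=1$, it reads as follows.

**Corollary 1.** *Let $K=1$, and fix $L$ and $\rho$. Uniformly over all correlation matrices satisfying 1 and 2, $\mathcal C$ is within Hausdorff distance $o(n)$ of the union over policies of the sets of $(R_0,R_1,R_2)\ge0$ such that, for $j=1,2$,*

$$
\begin{aligned}
R_0+R_j&\le \mathrm E\big[\mathcal V_j(q_0+q_1+q_2)-\mathcal V_j(q_{\bar j})\big],\\
R_0+R_1+R_2&\le \mathrm E\big[\mathcal V_j(q_0+q_1+q_2)-\mathcal V_j(q_{\bar j})+\mathcal V_{\bar j}(q_1+q_2)-\mathcal V_{\bar j}(q_j)\big].
\end{aligned}
$$

The case $K=2$ is the X channel with common messages. Interference channels arise by setting some rates to zero, but our concern is with transmitters that serve both receivers.

## III. Mathematical Preliminaries

In this section we fix one receiver and drop the index $j$. For vectors $\phi,q,e\ge0$ indexed by beams, let

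$$
\mathcal L(\phi)=\log\det\Big(\mathbf I+\sum_i\phi_i\boldsymbol\Theta_i\Big),\qquad e(\phi)=\nabla\mathcal L(\phi),\qquad \psi(\phi)=\mathcal L(\phi)-\phi\cdot e(\phi),
$$

and $G_q(e)=\sum_i\log(1+q_ie_i)$. Each entry $e_i(\phi)=\operatorname{tr}\boldsymbol\Theta_i(\mathbf I+\sum_{i'}\phi_{i'}\boldsymbol\Theta_{i'})^{-1}$ is nonincreasing in $\phi$. When the vectors also depend on $t$, the map $e(\cdot)$ acts at each time separately, and $\mathcal L,\psi,G$ are summed over $t$.

### A. Gaussian inputs

**Proposition 1.** *For every $\varepsilon>0$ there is $n_0(\varepsilon,K,L,\rho)$ such that, for $n\ge n_0$ and all $q\ge0$,*

$$
\big|\mathrm E\log\det(\mathbf I+\mathbf H\operatorname{diag}(q)\mathbf H^{\sf H})-\mathcal V(q)\big|\le\varepsilon(n+|q|).
$$

This follows from [3] by truncation; see Appendix D.

**Proposition 2.** *The minimiser $\theta(q)$ in (1) is unique, and $\phi^\star(q)=q\,\theta(q)$ is continuous and nondecreasing. The function $\mathcal V$ is nondecreasing, and*

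$$
\mathcal V(q\vee q')+\mathcal V(q\wedge q')\le\mathcal V(q)+\mathcal V(q').\tag{2}
$$

*Moreover, let $\phi,q\ge0$ satisfy $\delta:=q/(1+q\,e(\phi))\le\phi$. For $q'\ge q$, put $\phi'=\phi+(\phi^\star(q')-\delta)^+$. Then*

$$
\big[G_{q'}(e(\phi'))+\psi(\phi')\big]-\big[G_q(e(\phi))+\psi(\phi)\big]\le\mathcal V(q')-\mathcal V(q).\tag{3}
$$

The proof is in Appendix C.

### B. Arbitrary inputs

Let $W$ be a finitely valued random variable. Let the input block $\mathbf x=(x_i(t))$ and the side information $U$ be functions of $W$. Consider the scalar channels

$$
z_i(t)=\sqrt{e_i(t)}\,x_i(t)+\zeta_i(t)
$$

with independent standard complex Gaussian noises, and put $F(e\,|\,U)=I(\mathbf x;\mathbf z\,|\,U)$. This function is concave and nondecreasing in $e$. Its gradient is the vector of MMSEs of the $x_i(t)$ given $(\mathbf z,U)$ (Lemma 3, Appendix E).

**Theorem 1.** *Assume that all correlation matrices have spectral norm at most $M$ and that $\|\mathbf x(t)\|^2\le Mn$ for all $t$. There is $C=C(K,L,M)$ such that the following holds for all $n\ge C$, all $m$ and all laws of $W$.*

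1. *For every $\phi=(\phi_i(t))\ge0$,*
$$
I(\mathbf x;\mathbf y\,|\,U)\le F(e(\phi)\,|\,U)+\psi(\phi)+Cmn^{8/9}.
$$
2. *There are a function $\Lambda$ of $W$ with entropy $H(\Lambda)\le Cm\sqrt n$, and vectors $\phi_\lambda\ge0$, such that*
$$
I(\mathbf x;\mathbf y\,|\,U)\ge\sum_\lambda\Pr(\Lambda=\lambda)\big[F(e(\phi_\lambda)\,|\,U,\Lambda=\lambda)+\psi(\phi_\lambda)\big]-Cmn^{8/9}.
$$

The proof is in Appendix A. The label $\Lambda$ separates inputs that are mixtures of laws with different behaviours. Its entropy is negligible compared with $mn$.

### C. An extremal inequality

Write $F(e)=F(e\,|\,U)$, and merge $(i,t)$ into one index $i$.

**Proposition 3.** *For every $\phi_0\ge0$ there is $\phi\ge0$ such that $\phi=\nabla F(e(\phi))$ and $F(e(\phi))+\psi(\phi)\le F(e(\phi_0))+\psi(\phi_0)$.*

For a gain vector $d\ge0$, define the *matched powers*

$$
p=\frac{\nabla F(d)}{1-d\,\nabla F(d)}.
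$$

Independent Gaussian inputs of powers $p$ have the same MMSEs at $d$ as $\mathbf x$. Comparison with the linear estimator gives $0\le p_i\le\mathrm E|x_i|^2$.

**Theorem 2.** *Let $d\ge0$ have matched powers $p$, and let $0\le q\le p$. Let $e^\nu\ge0$ be finitely many vectors with weights $w_\nu\ge0$, where $\sum_\nu w_\nu\le w$. Assume that they split into two groups, the first totally ordered and the second satisfying $e^\nu\le d$. Put*

$$
\Gamma=\sum_\nu w_\nu\frac{e^\nu}{1+qe^\nu}-w\,\frac d{1+qd},
$$

*and assume that*

$$
\Gamma_i>0\Rightarrow q_i=p_i,\qquad\Gamma_i<0\Rightarrow q_i=0.\tag{4}
$$

*Then $\Delta=F-G_q$ satisfies $\sum_\nu w_\nu\Delta(e^\nu)\le w\,\Delta(d)$.*

Both statements are proved in Appendix B.

## IV. Capacity Region

### A. Statement

Fix a policy. For $\sigma\in\{0,1,2\}^K$, define $q_j^\sigma$ on the beams of transmitter $k$ by

$$
q_j^\sigma=\begin{cases}q_{\bar j}&\sigma_k=0,\\ q_1+q_2&\sigma_k=1,\\ q_0+q_1+q_2&\sigma_k=2,\end{cases}
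$$

and put $b_{j\sigma}=\mathrm E[\mathcal V_j(q_j^\sigma)-\mathcal V_j(q_{\bar j})]\ge0$.

Consider the nonnegative rates for which there are $r_{kj}\in[0,R_{kj}]$ such that, with $c_k=R_{k0}+R_{k1}+R_{k2}-r_{k1}-r_{k2}$,

$$
\sum_{k:\sigma_k\ge1}r_{kj}+\sum_{k:\sigma_k=2}c_k\le b_{j\sigma}\qquad\text{for all }j,\sigma.\tag{5}
$$

Let $\mathcal R$ be the closure of the union of these sets over all policies.

**Theorem 3.** *For every $\varepsilon>0$ there is $n_0(\varepsilon,K,L,\rho)$ such that, for $n\ge n_0$ and all correlation matrices satisfying 1 and 2, the Hausdorff distance between $\mathcal C$ and $\mathcal R$ is at most $\varepsilon n$.*

For $K=1$, the constraints (5) are $r_j\le b_{j1}$ and $R_0+R_1+R_2-r_{\bar j}\le b_{j2}$. The best choice is $r_j=\min(R_j,b_{j1})$, which gives Corollary 1.

Both regions are convex, and are stable under decreasing any rate. It therefore suffices to compare their support functions, uniformly in $\omega\in[0,1]^{3K}$. For weights $w_{j\sigma}\ge0$, put

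$$
\alpha_{kj}=\sum_{\sigma:\sigma_k=1}w_{j\sigma},\qquad\beta_{kj}=\sum_{\sigma:\sigma_k=2}w_{j\sigma},\qquad w_j=\sum_\sigma w_{j\sigma}.
$$

By linear programming duality in the variables $(r_{kj},c_k)$, the maximum of $\omega\cdot R$ under (5) is $\min_{w\in\mathcal W}w\cdot b$. Here $\mathcal W$ is the compact set defined by

$$
\alpha_{kj}+\beta_{kj}\ge\omega_{kj},\qquad\beta_{k1}+\beta_{k2}\ge\max(\omega_{k0},\omega_{k1},\omega_{k2}),\qquad w_j\le3^K.\tag{6}
$$

The last constraint is harmless, since capping each weight at $1$ preserves the other two.

### B. Direct part

We use superposition coding with simultaneous decoding [25]. Transmitter $k$ draws a Gaussian codebook of rate $c_k$ and powers $q_0$. For each of its codewords and each $j$, it draws an independent Gaussian codebook of rate $r_{kj}$ and powers $q_j$. It sends the sum of the three selected codewords. Receiver $j$ decodes all common indices and its own private indices, treating the other private streams as noise.

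Classify the error events by $\sigma$. Put $\sigma_k=2$ if the common index of transmitter $k$ is wrong, $\sigma_k=1$ if only its private index is wrong, and $\sigma_k=0$ otherwise. The packing lemma gives the conditions (5), with each $\mathcal V_j$ replaced by the corresponding averaged log-determinant. By Proposition 1, this changes each $b_{j\sigma}$ by $o(n)$, uniformly over policies. Since $\mathcal W$ is bounded, the support function of $\mathcal C$ is at least that of $\mathcal R$ minus $o(n)$.

### C. Converse

*Step 1: choice of weights.* The vectors $b$ generated by policies form a convex set. By the minimax theorem,

$$
\max_{R\in\mathcal R}\omega\cdot R=\min_{w\in\mathcal W}\sup_b\,w\cdot b.\tag{7}
$$

Among the minimisers, choose one maximising $\sum_{j,\sigma} w_{j\sigma}|\sigma|^2$. Then, for each $j$, the support of $(w_{j\sigma})_\sigma$ is totally ordered. Otherwise, move an equal small mass from two incomparable points $\sigma,\sigma'$ to $\sigma\vee\sigma'$ and $\sigma\wedge\sigma'$. This preserves (6), does not increase any $w\cdot b$ by (2), and strictly increases $\sum w_{j\sigma}|\sigma|^2$.

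*Step 2: reduction to scalar channels.* Take a sequence of codes of rates $R$ with vanishing error probability. Below, $\eta$ denotes an error term, changing from line to line, such that $\eta/(mn)$ can be made arbitrarily small by choosing first $M$, then $n$, then $m$ large. The choices of $M$ and $n$ do not depend on the correlation matrices or on the codes.

Write $U_j=(U_{kj})_k$ and $U_j^\sigma=(U_{kj})_{k:\sigma_k=0}$. Fano's inequality gives

$$
m\sum_{k:\sigma_k\ge1}(R_{k0}+R_{kj})\le I(\mathbf x;\mathbf y_j\,|\,U_j^\sigma)-I(\mathbf x;\mathbf y_j\,|\,U_j)+\eta.\tag{8}
$$

Clip all eigenvalues of the correlation matrices at $M$, and replace $\mathbf x_k(t)$ by zero whenever $\|\mathbf x_k(t)\|^2>Mn$. By Lemma 2 (Appendix D), this changes the terms of (8), and each $mb_{j\sigma}$, by at most $\eta$. We may therefore work under the hypotheses of Theorem 1.

Apply part 2 of that theorem to each receiver, with $W$ the collection of all messages and $U=U_j$. Let $\Lambda$ be the pair of labels obtained. Conditioning on the second label can only decrease the lower bound, and $H(\Lambda)\le\eta$.

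Fix a value $\lambda$ of $\Lambda$. Under the law conditioned on $\Lambda=\lambda$, define

$$
F_k(e)=I(\mathbf x_k;\mathbf z_k),\qquad F_{kj}(e)=I(\mathbf x_k;\mathbf z_k\,|\,U_{kj}),\qquad I_k=I(U_{k1};U_{k2}).
$$

The symbol $\mathrm E_\Lambda$ will denote the average over $\lambda$.

The transmitters need not be independent given $\Lambda$. However, with $W_k=(W_{k0},W_{k1},W_{k2})$,

$$
\tau_\lambda=\sum_kH(W_k\,|\,\Lambda=\lambda)-H(W\,|\,\Lambda=\lambda)
$$

has mean at most $H(\Lambda)$. By data processing, $F(e\,|\,U_j,\Lambda=\lambda)\ge\sum_kF_{kj}(e)-\tau_\lambda$. Apply Proposition 3 to $\sum_kF_{kj}$, which is the function $F$ of the product of the marginal laws. We obtain vectors $\phi_j$ and $d_j=e_j(\phi_j)$, depending on $\lambda$, such that

$$
\phi_j=\nabla\Big(\sum_kF_{kj}\Big)(d_j),\qquad
I(\mathbf x;\mathbf y_j\,|\,U_j)\ge\mathrm E_\Lambda\Big[\sum_kF_{kj}(d_j)+\psi_j(\phi_j)\Big]-\eta.\tag{9}
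$$

Conditioning the first term of (8) on $\Lambda$ costs at most $H(\Lambda)$. Part 1 of Theorem 1 and subadditivity of entropy then give, for any vectors $\phi_j^\sigma$ depending on $\lambda$, with $e_j^\sigma=e_j(\phi_j^\sigma)$,

$$
I(\mathbf x;\mathbf y_j\,|\,U_j^\sigma)\le\mathrm E_\Lambda\Big[\sum_{k:\sigma_k\ge1}F_k(e_j^\sigma)+\sum_{k:\sigma_k=0}F_{kj}(e_j^\sigma)+\psi_j(\phi_j^\sigma)\Big]+\eta.\tag{10}
$$

*Step 3: extraction of a policy from the code.* Keep $\lambda$ fixed. Let $\pi_i(t)=\mathrm E[|x_i(t)|^2\,|\,\Lambda=\lambda]$, and let $p_j=\phi_j/(1-d_j\phi_j)\le\pi$ be the matched powers. Consider the box of pairs $(q_1,q_2)$ defined entrywise by

$$
q_{\bar j}\in[0,p_j]\ \text{ where }d_{\bar j}>d_j,\qquad q_{\bar j}=0\ \text{ elsewhere}.\tag{11}
$$

On this box, $q_1q_2=0$ and $q_0:=\pi-q_1-q_2\ge0$. At each time, define

$$
\phi_j^\sigma=\phi_j+\Big(\phi_j^\star(q_j^\sigma)-\frac{q_{\bar j}}{1+q_{\bar j}d_j}\Big)^+.
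$$

Since $q_{\bar j}\le p_j$, inequality (3) applies with $\phi=\phi_j$, $q=q_{\bar j}$ and $q'=q_j^\sigma$. By Proposition 2, the vectors $e_j^\sigma$ are continuous in $(q_1,q_2)$, nonincreasing in $\sigma$, and at most $d_j$.

Let $\kappa_{kj}=\min(1,\beta_{kj}/\alpha_{k\bar j})$, with $\kappa_{kj}=1$ if $\alpha_{k\bar j}=0$. On the beams of transmitter $k$, put

$$
\Gamma_j=\sum_{\sigma:\sigma_k\le1}\frac{w_{j\sigma}\,e_j^\sigma}{1+q_{\bar j}e_j^\sigma}
+\kappa_{kj}\sum_{\sigma:\sigma_k=1}\frac{w_{\bar j\sigma}\,e_{\bar j}^\sigma}{1+q_{\bar j}e_{\bar j}^\sigma}
-\frac{w_j\,d_j}{1+q_{\bar j}d_j}.
$$

The weights in the two sums total $w_j-\beta_{kj}+\kappa_{kj}\alpha_{k\bar j}\le w_j$.

The map sending each $q_{\bar j}$ to the projection of $q_{\bar j}+\Gamma_j$ onto (11) is continuous. By Brouwer's theorem it has a fixed point, which we now adopt. Where $d_{\bar j}>d_j$, the fixed point satisfies (4) with $(\Gamma,q,p)=(\Gamma_j,q_{\bar j},p_j)$. Where $d_{\bar j}\le d_j$, every gain appearing in $\Gamma_j$ is at most $d_j$. There $\Gamma_j\le0$ and $q_{\bar j}=0$, so (4) holds again.

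Taking $(\Lambda,t)$ as time sharing variable, with $t$ uniform, makes $(q_0,q_1,q_2)$ a policy. Let $b$ be its vector.

*Step 4: summation.* On the beams of transmitter $k$, let $\Delta_{kj}=F_{kj}-G_{q_{\bar j}}$. Since $\mathbf x_k$ is a function of $(U_{k1},U_{k2})$,

$$
I(U_{k1};\mathbf z_k)+I(U_{k2};\mathbf z_k)\le I(\mathbf x_k;\mathbf z_k)+I_k.
$$

This says that $F_k\le F_{k1}+F_{k2}+I_k$. Because $q_1q_2=0$, it follows that

$$
F_k\le G_{q_1+q_2}+\Delta_{k1}+\Delta_{k2}+I_k.
$$

In (10), use this bound when $\sigma_k=1$, and use $F_k\le G_\pi$ when $\sigma_k=2$. Together with (8), (9) and (3), this gives

$$
\begin{aligned}
m\sum_{k:\sigma_k\ge1}(R_{k0}+R_{kj})\le{}& mb_{j\sigma}+\eta+\mathrm E_\Lambda\Big[\sum_{k:\sigma_k\le1}\Delta_{kj}(e_j^\sigma)\\
&+\sum_{k:\sigma_k=1}\big(\Delta_{k\bar j}(e_j^\sigma)+I_k\big)-\sum_k\Delta_{kj}(d_j)\Big].
\end{aligned}\tag{12}
$$

Multiply (12) by $w_{j\sigma}$ and sum over $j,\sigma$. The terms containing a given $\Delta_{kj}$ are

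$$
\sum_{\sigma:\sigma_k\le1}w_{j\sigma}\Delta_{kj}(e_j^\sigma)+\sum_{\sigma:\sigma_k=1}w_{\bar j\sigma}\Delta_{kj}(e_{\bar j}^\sigma)-w_j\Delta_{kj}(d_j).
$$

The gains in the first sum are at most $d_j$. Those with positive weight in the second sum are totally ordered, by Step 1. Theorem 2 therefore shows that this expression is nonpositive once the second sum is multiplied by $\kappa_{kj}$.

The remaining part of the second sum has total weight $(\alpha_{k\bar j}-\beta_{kj})^+$. For it we use

$$
\Delta_{kj}\le F_{kj}\le H(W_{k\bar j}\,|\,\Lambda=\lambda),
$$

whose mean is at most $mR_{k\bar j}$. Also, $\mathrm E_\Lambda I_k\le mR_{k0}+H(\Lambda)$. Moving these rate terms to the left and dividing by $m$ yields

$$
\sum_k\Big[(\beta_{k1}+\beta_{k2})R_{k0}+\sum_j\min(\alpha_{kj}+\beta_{kj},\,\beta_{k1}+\beta_{k2})R_{kj}\Big]\le w\cdot b+\frac\eta m.
$$

By (6), the left side is at least $\omega\cdot R$. By (7), $w\cdot b\le\max_{R'\in\mathcal R}\omega\cdot R'$. This proves Theorem 3. ∎

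## V. Application to Linear Arrays

The correlation matrices of a uniform linear array are Toeplitz. They need not commute, but they do so asymptotically.

**Corollary 2.** *Let $n_k=n$. Let each $\mathbf T_{jkl}$ be the Toeplitz matrix of a fixed nonnegative integrable spectrum, and let the $\mathbf R_{jkl}$ satisfy condition 1. Then Theorem 3 and Corollary 1 hold as $n\to\infty$, with the Fourier vectors as beams and each $\mathbf T_{jkl}$ replaced in (1) by its diagonal part in the Fourier basis.*

*Proof.* Let $\tilde{\mathbf T}$ be that diagonal part of $\mathbf T$. If the spectrum is a trigonometric polynomial, $\mathbf T$ differs from a circulant by a matrix of bounded trace norm. Hence $\|\mathbf T-\tilde{\mathbf T}\|_1=O(1)$ in that case. The maps from the spectrum to $\mathbf T/n$ and $\tilde{\mathbf T}/n$ are contractions from $L^1$ to the trace norm. By density, $\|\mathbf T-\tilde{\mathbf T}\|_1=o(n)$ in general.

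The Powers–Størmer inequality $\|\mathbf T^{1/2}-\tilde{\mathbf T}^{1/2}\|_F^2\le\|\mathbf T-\tilde{\mathbf T}\|_1$ [26] now applies. By (21) and (22) in Appendix D, replacing $\mathbf T$ by $\tilde{\mathbf T}$ changes the terms of (8) by $o(mn)$. It changes the log-determinants of the direct part by $o(n+|q|)$. The rest of the proof is unchanged. ∎

## VI. Conclusion

For two receivers and a common transmit eigenbasis, deterministic equivalents describe the capacity region itself, and not only the rates of a chosen scheme. The theorem is a first-order statement at fixed $K$, $L$ and $\rho$, and we do not identify the order of the $o(n)$ gap. It does not cover three receivers or transmit correlations that are far from commuting. In the latter case the split of the beams in (11) is unavailable, and we do not know the capacity region.

## Appendix A. Proof of Theorem 1

Relabel the Kronecker terms by $l=1,\dots,KL$. Let $\mathbf u_l(t)$ be $\mathbf T_l^{1/2}$ applied to the input of the corresponding transmitter. Then $\mathbf H\mathbf x=\sum_l\mathbf R_l^{1/2}\mathbf X_l\mathbf u_l$. Enlarge $M$ so that $\|\mathbf u_l(t)\|^2\le Mn$.

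For $v\ge0$ in $\mathbb R^{KL}$, write $\mathbf V=\sum_lv_l\mathbf R_l$ and

$$
\ell(v)=\frac1n\log\det(\mathbf I+\mathbf V),\qquad h_s(v)=\partial_s\ell(sv)=\frac1n\operatorname{tr}\mathbf V(\mathbf I+s\mathbf V)^{-1}.
$$

The function $h_s$ is concave, and its partial derivatives lie in $[0,M]$.

For $s\in[0,1]$ and $a=(a_l(t))\ge0$, let $S$ consist of $U$, the fading, and the observations

$$
\sqrt s\,\mathbf H(t)\mathbf x(t)+\boldsymbol\xi(t),\qquad\sqrt{a_l(t)}\,\mathbf u_l(t)+\boldsymbol\zeta_l(t).
$$

Put $I(s,a)=I(\mathbf x;S\,|\,U)$. Let $\boldsymbol\Phi_l(t)$ be the covariance of $\mathbf u_l(t)$ given $S$, and let $\hat v_l(t)=\operatorname{tr}\boldsymbol\Phi_l(t)/n\in[0,M]$.

If $v_l(t)=\frac1n\sum_i[\mathbf T_l]_{ii}\phi_i(t)$, then $\mathbf V=\sum_i\phi_i\boldsymbol\Theta_i$ at each time. In that case

$$
I(0,\nabla\ell(v))=F(e(\phi)\,|\,U),\qquad n\sum_t\big[\ell(v(t))-v(t)\cdot\nabla\ell(v(t))\big]=\psi(\phi).\tag{13}
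$$

Let $\Lambda_0$ record the integer parts of all $\|\mathbf u_l(t)\|^2$. Then $H(\Lambda_0)\le Cm\log n$. Throughout, $\gamma=n^{-1/9}$.

### A. The derivative in $s$

**Lemma 1.** *Suppose that $\Lambda_0$ is constant, and put $\chi=\frac1{mn^2}\sum_{l,t}\mathrm E\operatorname{tr}\boldsymbol\Phi_l(t)^2$. For $s>0$,*

$$
\Big|\partial_sI-n\sum_t\mathrm Eh_s(\hat v(t))\Big|\le Cmn\,s^{-1/2}\big(\chi^{1/8}+n^{-1/2}\big).\tag{14}
$$

*Proof.* Fix $t$ and omit it. Absorb $s$ into the $\mathbf R_l$, and write $\mathbf y=\mathbf H\mathbf x+\boldsymbol\xi$. Let $\mathbf x^1,\mathbf x^2,\mathbf x^3$ be independent samples of $\mathbf x$ given $S$, and put $\boldsymbol\xi^r=\mathbf y-\mathbf H\mathbf x^r$. Each $\boldsymbol\xi^r$ is standard Gaussian. Hats denote conditional means given $S$.

Expanding around the means gives

$$
\vartheta_l^2:=\frac1{n^2}\mathrm E\big|\mathbf u_l^{1\sf H}\mathbf u_l^2-\|\hat{\mathbf u}_l\|^2\big|^2
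=\frac{\mathrm E[\operatorname{tr}\boldsymbol\Phi_l^2+2\hat{\mathbf u}_l^{\sf H}\boldsymbol\Phi_l\hat{\mathbf u}_l]}{n^2}
\le\frac{3M}n\big(\mathrm E\operatorname{tr}\boldsymbol\Phi_l^2\big)^{1/2}.
$$

Let $\vartheta=1/n+\sum_l\vartheta_l$, and define

$$
\mathbf g_l=\mathbf u_l^1-\mathbf u_l^2,\qquad Q_l^r=\mathbf u_l^{r\sf H}\mathbf g_l/n,\qquad\tilde v_l=\|\mathbf g_l\|^2/(2n).
$$

The squared norm of $\mathbf u_l$ varies by at most $1$. Hence $Q_l^1$, $-Q_l^2$ and $\tilde v_l$ are within $C\vartheta$ of $\hat v_l$ in $L^2$, and $Q_l^3$ is within $C\vartheta$ of $0$.

Put $\tilde{\mathbf V}=\sum_l\tilde v_l\mathbf R_l$ and $\mathbf B=(\mathbf I+\tilde{\mathbf V})^{-1}$. Condition on all of $S$ except $\mathbf y$ and the $\mathbf X_l$ at time $t$, and let $P$ be the resulting law of $\mathbf x$. The joint density of $(\mathbf X,\mathbf y,\mathbf x^1,\mathbf x^2)$ is proportional to

$$
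P(\mathbf x^1)P(\mathbf x^2)\,\frac{\exp\big(-n\sum_l\|\mathbf X_l\|_F^2-\|\boldsymbol\xi^1\|^2-\|\boldsymbol\xi^2\|^2\big)}{\sum_{\mathbf x'}P(\mathbf x')\exp(-\|\mathbf y-\mathbf H\mathbf x'\|^2)}.
$$

Integrate by parts in the entries of the $\mathbf X_l$, keeping $\mathbf y,\mathbf x^1,\mathbf x^2$ fixed. The matrix $\mathbf B$ then stays fixed, and the denominator produces the third sample. Since $\boldsymbol\xi^2-\boldsymbol\xi^1=\sum_l\mathbf R_l^{1/2}\mathbf X_l\mathbf g_l$, we get

$$
\mathrm E\,\boldsymbol\xi^{1\sf H}\mathbf B(\boldsymbol\xi^2-\boldsymbol\xi^1)=\sum_l\mathrm E\Big[\boldsymbol\xi^{1\sf H}\mathbf B\mathbf R_l\big(Q_l^1\boldsymbol\xi^1+Q_l^2\boldsymbol\xi^2-Q_l^3\boldsymbol\xi^3\big)-Q_l^1\operatorname{tr}\mathbf B\mathbf R_l\Big].
$$

By Cauchy–Schwarz, replacing $(Q_l^1,Q_l^2,Q_l^3)$ by $(\tilde v_l,-\tilde v_l,0)$ costs at most $Cn\vartheta$. Using $\mathbf B+\mathbf B\tilde{\mathbf V}=\mathbf I$, we obtain

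$$
\mathrm E\,\boldsymbol\xi^{1\sf H}(\boldsymbol\xi^1-\boldsymbol\xi^2)=\mathrm E\operatorname{tr}\mathbf B\tilde{\mathbf V}+O(n\vartheta).
$$

The left side equals $\mathrm E\|\mathbf H(\mathbf x-\hat{\mathbf x})\|^2$. On the right, $\tilde v$ may be replaced by $\hat v$ with an error of the same order. Restoring $s$,

$$
\big|\mathrm E\|\mathbf H(\mathbf x-\hat{\mathbf x})\|^2-n\,\mathrm Eh_s(\hat v)\big|\le Cn\min(1,\vartheta/s)\le Cn\sqrt{\vartheta/s},
$$

where we also used that both terms are $O(n)$. By Lemma 3, the first terms sum over $t$ to $\partial_sI$. Jensen's inequality gives (14). ∎

### B. Upper bound

Conditioning on $\Lambda_0$ lowers $I(\mathbf x;\mathbf y\,|\,U)$ by at most $H(\Lambda_0)$ and does not increase $F$. We may therefore assume that $\Lambda_0$ is constant. Let $v$ correspond to $\phi$ as in (13). For $\tau\in[0,\gamma]$, consider the path

$$
a(s)=\nabla\ell(v)-s\nabla\ell(sv)+\tau\mathbf 1,\qquad a'(s)=-\nabla h_s(v).
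$$

It decreases from $\nabla\ell(v)+\tau\mathbf 1$ to $\tau\mathbf 1$. By Lemma 3, $mn^2\chi\le-\partial_\tau^2I$ and $0\le\partial_\tau I\le Cmn$. For each $s$, the average of $\chi$ over $\tau$ is thus at most $C/(\gamma n)$.

After averaging over $\tau$, Lemma 1 and the concavity of $h_s$ give

$$
\begin{aligned}
\frac d{ds}I(s,a(s))&\le n\sum_t\mathrm E\big[h_s(\hat v(t))-\nabla h_s(v(t))\cdot\hat v(t)\big]+Cmn^{8/9}s^{-1/2}\\
&\le n\sum_t\big[h_s(v(t))-\nabla h_s(v(t))\cdot v(t)\big]+Cmn^{8/9}s^{-1/2}.
\end{aligned}
$$

By (13), the last sum integrates over $s\in[0,1]$ to $\psi(\phi)$. Finally, $I(1,a(1))\ge I(\mathbf x;\mathbf y\,|\,U)$ and $I(0,a(0))\le F(e(\phi)\,|\,U)+C\gamma mn$. This proves part 1.

### C. Lower bound

For $a\ge0$ in $\mathbb R^{KL}$, define

$$
\Psi_s(a)=\max_{v\ge0}\Big\{\ell(v)-\ell(sv)-a\cdot v-\frac\gamma2\|v-(M+1)\mathbf 1\|^2\Big\}.
$$

The function $\ell(v)-\ell(sv)=\int_s^1h_{s'}(v)\,ds'$ is concave and nondecreasing in $v$. The maximiser $v^\star$ is therefore unique, and

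$$
\nabla_a\Psi_s=-v^\star,\qquad\partial_s\Psi_s=-h_s(v^\star).
$$

The gradient in $a$ is $1/\gamma$-Lipschitz. Moreover, $v_l^\star\ge M+1$ if $a_l=0$, and $v_l^\star=0$ if $a_l\ge2M+1$.

Let $I_\lambda$ denote $I$ under the law conditioned on $\Lambda=\lambda$. Define

$$
Z(s)=\min_{\Lambda,(a_\lambda)}\Big\{\sum_\lambda\Pr(\Lambda=\lambda)\Big[I_\lambda(s,a_\lambda)+n\sum_t\Psi_s(a_\lambda(t))\Big]+\sqrt n\,H(\Lambda)\Big\}.\tag{15}
$$

Here $\Lambda$ ranges over the partitions of the support of $W$ that refine $\Lambda_0$, and $a_\lambda\ge0$. There are finitely many partitions, and the entries of $a_\lambda$ may be restricted to $[0,2M+1]$ without changing the value. So the minimum is attained and $Z$ is continuous. Taking $\Lambda=\Lambda_0$ and $a=0$ gives

$$
Z(1)\le I(\mathbf x;\mathbf y\,|\,U)+Cm\sqrt n\log n.\tag{16}
$$

Fix $s$, a minimiser, and one of its cells. We drop $\lambda$ and work under the law of that cell.

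*Optimality in $a$.* No entry of $a$ is zero, since the derivative there would be at most $nM-n(M+1)<0$. The first and second order conditions, with Lemma 3, give

$$
\mathrm E\hat v_l(t)=v_l^\star(t),\qquad\mathrm E\operatorname{tr}\boldsymbol\Phi_l(t)^2\le n/\gamma.\tag{17}
$$

*Optimality of the partition.* We claim that

$$
\sum_{l,t}\mathrm E|\hat v_l(t)-v_l^\star(t)|\le Cmn^{-1/4}/\gamma.\tag{18}
$$

Put $\beta=n^{-1/4}$. For a set $J$ of pairs $(l,t)$, add to $S$ the observations $\sqrt\beta\,\mathbf u_l(t)+\boldsymbol\zeta_l'(t)$, $(l,t)\in J$, with fresh noises. This is equivalent to replacing $a$ by $a+\beta\mathbf 1_J$. Let $\iota_J$ be the information density between $\mathbf x$ and all these observations, given $U$ and the fading. Let $f_J(W)=\mathrm E[\iota_J\,|\,W]$.

For fixed $W$, $\iota_J$ is a function of standard Gaussian variables, namely the noises and the entries of $\sqrt n\,\mathbf X_l(t)$. It is minus the logarithm of an average of likelihood ratios. Its gradient is thus a weighted average of gradients of log-likelihood ratios. Since $\|\mathbf u_l(t)\|^2\le Mn$ and $a$ is bounded,

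$$
\|\nabla\iota_J\|^2\le Y:=C\sum_t\Big(n+n\sum_l\|\mathbf X_l(t)\|^2+\|\boldsymbol\xi(t)\|^2\Big).
$$

Gaussian concentration of the norms gives $\mathrm Ee^{cY}\le e^{Cmn}$ for some $c>0$. Lemma 4 and Jensen's inequality then give $\mathrm E\exp((f_J-\iota_J)/\sqrt n)\le e^{Cm}$. As there are $2^{KLm}$ sets $J$,

$$
\mathrm E\max_J(f_J-\iota_J)\le Cm\sqrt n.
$$

Let $J(S)=\{(l,t):\hat v_l(t)<v_l^\star(t)\}$. The information carried by a Gaussian observation is at most its gain times the variance of its input. Conditioning on $S$ therefore gives

$$
\mathrm E\iota_{J(S)}\le I(s,a)+\beta n\,\mathrm E\sum_{J(S)}\hat v_l(t).
$$

Let $J'(W)$ minimise $f_J(W)-\beta n\sum_Jv_l^\star(t)$ over $J$. The last two displays imply

$$
\mathrm E\Big[f_{J'}-\beta n\sum_{J'}v_l^\star(t)\Big]\le I(s,a)-\beta n\sum_{l,t}\mathrm E\big(v_l^\star(t)-\hat v_l(t)\big)^++Cm\sqrt n.\tag{19}
$$

Now split the cell according to $J'$, and use $a+\beta\mathbf 1_{J'}$ on each part. We bound the three terms of (15).

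- The average mutual information over the parts is at most $\mathrm Ef_{J'}$. Indeed, mutual information is at most the mean divergence from any reference output law, here that of the unsplit cell.
- The term $n\sum_t\Psi_s$ changes by at most $-\beta n\,\mathrm E\sum_{J'}v_l^\star(t)+Cmn\beta^2/\gamma$.
- The entropy term grows by at most $Cm\sqrt n$.

The split cannot lower (15). Comparison with (19) gives

$$
\beta n\sum_{l,t}\mathrm E\big(v_l^\star(t)-\hat v_l(t)\big)^+\le Cm\sqrt n+Cmn\beta^2/\gamma.
$$

By (17), $\hat v-v^\star$ has mean zero, so (18) follows.

*Integration.* For $s>0$, Lemma 1, (17) and (18) give, in every cell,

$$
n\sum_th_s(v^\star(t))-\partial_sI\le Cmn^{8/9}s^{-1/2}.
$$

Using the minimiser at $s$ as a competitor at $s-\epsilon$, we get

$$
\limsup_{\epsilon\downarrow0}\frac{Z(s-\epsilon)-Z(s)}\epsilon\le Cmn^{8/9}s^{-1/2}.
$$

Since $Z$ is continuous, $Z(0)\le Z(1)+Cmn^{8/9}$.

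Finally, take a minimiser at $s=0$. By (17), $v^\star\le M\mathbf 1$, and $v^\star$ has the form in (13), with $\phi_\lambda$ the vector of MMSEs of the $x_i(t)$ in the cell. The optimality conditions defining $v^\star$ are

$$
a_l\ge\partial_l\ell(v^\star)+\gamma(M+1-v_l^\star),
$$

with equality when $v_l^\star>0$. Hence $a\ge\nabla\ell(v^\star)$ and $\Psi_0(a)\ge\ell(v^\star)-v^\star\cdot\nabla\ell(v^\star)-C\gamma$. By (13),

$$
Z(0)\ge\mathrm E_\Lambda\big[F(e(\phi_\lambda)\,|\,U,\Lambda=\lambda)+\psi(\phi_\lambda)\big]+\sqrt n\,H(\Lambda)-C\gamma mn.
$$

Together with (16), this is the inequality of part 2. The bracket is nonnegative and $Z(0)\le Cmn$, so $H(\Lambda)\le Cm\sqrt n$. ∎

## Appendix B. Proofs of Proposition 3 and Theorem 2

### A. Proposition 3

Choose a box $[0,A]^{\dim\phi}$ containing $\phi_0$ and all values of $\nabla F$. Let $\bar\phi$ minimise $F(e(\cdot))+\psi$ on it. Put $d=e(\bar\phi)$ and $\phi=\nabla F(d)$. Concavity of $F$, and then of $\mathcal L$, gives

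$$
F(e(\phi))+\psi(\phi)\le F(d)+\mathcal L(\phi)-\phi\cdot d\le F(d)+\psi(\bar\phi).
$$

Equality must hold throughout. By strict concavity of $\log\det$, we have $\sum_i\phi_i\boldsymbol\Theta_i=\sum_i\bar\phi_i\boldsymbol\Theta_i$ at each time. Thus $e(\phi)=d$, and $\phi$ has both properties. ∎

### B. Theorem 2

Write $\varphi=\nabla F$. By Lemma 3, each $\varphi_i$ is nonincreasing in every gain, and $\partial_i\varphi_i\le-\varphi_i^2$.

Let $e,e'$ be comparable vectors. Integrating these inequalities along the segment from $e$ to $e'$ gives

$$
\varphi_i(e+\tau(e'-e))\le\frac{\varphi_i(e)}{1+\tau(e_i'-e_i)\varphi_i(e)}\qquad\text{if }e'\ge e,
$$

and the reverse inequality if $e'\le e$. The denominators are positive, since $e_i\varphi_i(e)<1$. In both cases,

$$
F(e')-F(e)\le\sum_i\log\big(1+(e_i'-e_i)\varphi_i(e)\big).
$$

For $G_q$ the same relation is an equality, with $q/(1+qe)$ in place of $\varphi(e)$. Subtracting and using $\log x\le x-1$, we obtain

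$$
\Delta(e')-\Delta(e)\le\big(\mu(e')-\mu(e)\big)\cdot\Xi(e),\tag{20}
$$

where

$$
\mu(e)=\frac e{1+qe},\qquad\Xi(e)=(1+qe)^2\Big(\varphi(e)-\frac q{1+qe}\Big).
$$

Since $q\le p$, we have $\Xi(d)\ge0$, with $\Xi_i(d)=0$ when $q_i=p_i$.

As $\Delta(0)=0$, we may add the vector $0$ to the second group so that the weights total $w$. If the first group has zero weight, then $\Gamma\le0$. Inequality (20) at $e=d$ then gives $\sum w_\nu\Delta(e^\nu)-w\Delta(d)\le\Gamma\cdot\Xi(d)\le0$.

Otherwise, let $\bar w>0$ be the weight of the first group. Replace its two largest vectors by one vector carrying their combined weight, whose image under $\mu$ is their weighted mean. The new vector lies between the old ones, so the group remains totally ordered. By (20) at the new vector, $\sum w_\nu\Delta(e^\nu)$ does not decrease. Also, $\Gamma$ is unchanged. Repeating this reduces the group to a single vector $\bar e$.

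Put $\tilde e=\bar e+\Gamma^-/\bar w$, where $\Gamma^-=(-\Gamma)^+$. By (4), this raises only entries with $q_i=0$. Hence $\Delta(\tilde e)\ge\Delta(\bar e)$ and $\mu(\tilde e)=\mu(\bar e)+\Gamma^-/\bar w$. With $\sum'$ denoting the sum over the second group,

$$
\bar w\big(\mu(\tilde e)-\mu(d)\big)=\Gamma^++\sum\nolimits'w_\nu\big(\mu(d)-\mu(e^\nu)\big)\ge0.
$$

Thus $\tilde e\ge d$, and all remaining vectors are comparable with $d$. Inequality (20) at $e=d$ and condition (4) give

$$
\bar w\Delta(\tilde e)+\sum\nolimits'w_\nu\Delta(e^\nu)-w\Delta(d)\le\Gamma^+\cdot\Xi(d)=0.\qquad∎
$$

## Appendix C. Proof of Proposition 2

The determinant in (1) is a polynomial in $\theta$ with nonnegative coefficients. The objective is therefore strictly convex and coercive in $\log\theta$. Its minimiser is unique, continuous in $q$, and at most $1$. Monotonicity of $\mathcal V$ is clear from (1). Define

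$$
\mathcal D_q(\phi)=\mathcal L(\phi)+\sum_i\sup_{e\ge0}\big[\log(1+q_ie)-\phi_ie\big].
$$

The $i$-th supremum is $0$ for $\phi_i\ge q_i$, and equals $\log(q_i/\phi_i)-1+\phi_i/q_i$ otherwise. Hence $\mathcal V(q)=\min_{\phi\ge0}\mathcal D_q(\phi)$, and $\phi^\star(q)$ is the only minimiser with $\phi\le q$.

Each supremum is a convex function of $\log q_i-\log\phi_i$, so it is submodular in $(q_i,\phi_i)$. The cases $q_i=0$ and $\phi_i=0$ are immediate. The function $\mathcal L$ is submodular because its gradient is nonincreasing. Thus

$$
\mathcal D_{q\vee q'}(\phi\vee\phi')+\mathcal D_{q\wedge q'}(\phi\wedge\phi')\le\mathcal D_q(\phi)+\mathcal D_{q'}(\phi').
$$

Taking minimisers on the right gives (2). When $q\le q'$, it also shows that $\phi^\star(q)\wedge\phi^\star(q')$ minimises $\mathcal D_q$. Hence $\phi^\star(q)\le\phi^\star(q')$.

To prove (3), put $\nu=\phi-\delta\ge0$ and $\delta'=\delta\vee\phi^\star(q')$, so that $\phi'=\delta'+\nu$. Define

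$$
B(x)=\mathcal L(x+\nu)-\mathcal L(x)-\nu\cdot e(x+\nu).
$$

With $\mathbf N=\sum_i\nu_i\boldsymbol\Theta_i$, $B(x)$ is the sum of $\log(1+y)-y/(1+y)$ over the eigenvalues $y$ of $\mathbf N^{1/2}(\mathbf I+\sum_ix_i\boldsymbol\Theta_i)^{-1}\mathbf N^{1/2}$. It is therefore nonincreasing in $x$.

By the definition of $\mathcal D$,

$$
G_{q'}(e(\phi'))+\psi(\phi')\le\mathcal D_{q'}(\delta')+B(\delta'),\qquad G_q(e(\phi))+\psi(\phi)=\mathcal D_q(\delta)+B(\delta).
$$

The second relation is an equality because $\delta=\nabla G_q(e(\phi))$. Now $B(\delta')\le B(\delta)$, and submodularity gives

$$
\mathcal D_{q'}(\delta')-\mathcal D_q(\delta)\le\mathcal D_{q'}(\phi^\star(q'))-\mathcal D_q(\delta\wedge\phi^\star(q'))\le\mathcal V(q')-\mathcal V(q).\qquad∎
$$

## Appendix D. Truncation and Proof of Proposition 1

For a random signal $\mathbf s$, write $\mathcal I(\mathbf s)=I(\mathbf s;\mathbf s+\boldsymbol\xi)$, conditioned on the fading and on any side information independent of the noise. Split the noise into independent parts of variances $1-\tau$ and $\tau$. Concavity in the SNR gives

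$$
\mathcal I(\mathbf s+\mathbf s')\le\frac{\mathcal I(\mathbf s)}{1-\tau}+\frac{\mathcal I(\mathbf s')}\tau.
$$

Optimising $\tau$,

$$
\sqrt{\mathcal I(\mathbf s+\mathbf s')}\le\sqrt{\mathcal I(\mathbf s)}+\sqrt{\mathcal I(\mathbf s')}.\tag{21}
$$

Let $\mathbf s(t)=\mathbf A\mathbf X(t)\mathbf B\mathbf x(t)$, where $\mathbf A,\mathbf B$ are deterministic and $\mathbf Q_t=\mathrm E\,\mathbf x(t)\mathbf x(t)^{\sf H}$. Suppose that $\mathbf A\mathbf X(t)\mathbf B\mathbf Q_t^{1/2}$ has rank at most $r$. Use the Gaussian maximum entropy bound, then $\log(1+y)\le4y^{1/4}$, Hölder's inequality for Schatten norms, and $\mathrm E\|\mathbf X\|^{1/2}\le C$. This gives

$$
\mathcal I(\mathbf s)\le C\sum_t\big(r\,\|\mathbf A\|_F^2\,\|\mathbf B\|_F^2\operatorname{tr}\mathbf Q_t\big)^{1/4}.\tag{22}
$$

**Lemma 2.** *Let $M\ge1$. The following bounds hold with $C=C(K,L,\rho)$.*

1. *Clipping the eigenvalues of the correlation matrices at $M$, and zeroing each $\mathbf x_k(t)$ with $\|\mathbf x_k(t)\|^2>Mn$, changes $I(\mathbf x;\mathbf y\,|\,U)$ by at most $Cm(nM^{-1/8}+\sqrt n)$.*
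2. *Clipping the correlation matrices at $M$, with or without also clipping $q$, changes both $\mathrm E\log\det(\mathbf I+\mathbf H\operatorname{diag}(q)\mathbf H^{\sf H})$ and $\mathcal V(q)$ by at most $CM^{-1/8}(n+|q|)$.*

*Proof.* By (21) and (22), the signals in part 1 have $\mathcal I\le Cmn$. Clipping a correlation matrix changes its square root by a matrix of rank at most $\rho n/M$ and squared Frobenius norm at most $\rho n$. The corresponding difference of signals has $\mathcal I\le CmnM^{-1/4}$.

The expected number of zeroed times is at most $m/M$ per transmitter. Reveal these times, at a cost of at most $Km\log2$, and apply (22) conditionally at each time. By Hölder's inequality, the removed signal has $\mathcal I\le Cm+CmnM^{-3/4}$. Part 1 now follows from (21).

The same argument with Gaussian inputs proves part 2 for the log-determinant, since $q-q\wedge M$ has at most $|q|/M$ nonzero entries.

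To treat $\mathcal V$, suppose first that the correlation matrices and $q$ are uniformly bounded as $n\to\infty$. Pad with zeros to $n$ rows and $Kn$ columns, and apply Lemma 5. By the envelope theorem, its conclusion says that the derivatives in $x$ of

$$
\frac1n\log\det\Big(\mathbf I+\frac1x\mathbf H\operatorname{diag}(q)\mathbf H^{\sf H}\Big)\qquad\text{and}\qquad\frac1n\mathcal V(q/x)
$$

differ by $o(1)$ almost surely. Both derivatives are bounded by $1/x$, and their expected absolute values are bounded by $C/x^2$. Taking expectations and integrating over $[1,\infty)$ gives

$$
\mathrm E\log\det(\mathbf I+\mathbf H\operatorname{diag}(q)\mathbf H^{\sf H})-\mathcal V(q)=o(n).\tag{23}
$$

This holds along every bounded sequence, hence uniformly.

Now fix arbitrary data, and use the block replication device of [1]. Replace each correlation matrix and $q$ by $r$ diagonal copies, and $n$ by $rn$. This multiplies $\mathcal V$ by $r$. By (23), $\mathcal V$ is the limit as $r\to\infty$ of $1/r$ times the averaged log-determinant of the replicated channel. The bound already proved therefore passes to $\mathcal V$. ∎

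Proposition 1 follows from part 2 with $M$ large and from (23). ∎

## Appendix E. Useful Lemmas

**Lemma 3** (I-MMSE relation and its Hessian [27], [28]). *Let $\mathbf x$ be finitely valued. Suppose it is observed, together with side information, through $\sqrt{a_\nu}\mathbf A_\nu\mathbf x+\boldsymbol\zeta_\nu$, with known matrices $\mathbf A_\nu$ and independent standard complex Gaussian noises. Let $\boldsymbol\Phi_\nu$ be the posterior covariance of $\mathbf A_\nu\mathbf x$. Then the mutual information $I$ is concave in $a$, and*

$$
\partial_\nu I=\mathrm E\operatorname{tr}\boldsymbol\Phi_\nu,\qquad\partial_\nu\partial_{\nu'}I\le0,\qquad\partial_\nu^2I\le-\mathrm E\operatorname{tr}\boldsymbol\Phi_\nu^2.
$$

**Lemma 4** (Maurey–Pisier [29]). *For a standard real Gaussian vector $g$, a smooth integrable function $f$ and any real $\tau$,*

$$
\mathrm Ee^{\tau(f(g)-\mathrm Ef(g))}\le\mathrm Ee^{\pi^2\tau^2\|\nabla f(g)\|^2/8}.
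$$

**Lemma 5** ([3, Theorem 1]). *Let $\mathbf h_1,\dots,\mathbf h_{Kn}\in\mathbb C^n$ be independent, with $\mathbf h_i\sim\mathcal{CN}(0,\boldsymbol\Omega_i)$ and $n\|\boldsymbol\Omega_i\|$ uniformly bounded. For $x>0$, almost surely,*

$$
\frac1n\operatorname{tr}\Big(x\mathbf I+\sum_i\mathbf h_i\mathbf h_i^{\sf H}\Big)^{-1}-\frac1n\operatorname{tr}\mathbf G\to0.
$$

*Here $\mathbf G=(x\mathbf I+\sum_i\boldsymbol\Omega_i/(1+\epsilon_i))^{-1}$, and $(\epsilon_i)$ is the unique nonnegative solution of $\epsilon_i=\operatorname{tr}\boldsymbol\Omega_i\mathbf G$.*
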